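\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def \le {\leqslant}
\def \ge {\geqslant}

\begin{document}

\begin{Large}
\centerline{\bf On small fractional parts of polynomials: a short proof}
\end{Large}
\vskip+1.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}\,\,
We give a short proof that, for every non-constant real polynomial $f$, the numbers $\alpha$ with
$$
\liminf_{n\to\infty}\, n\log n\,\|\alpha f(n)\|>0
$$
form a set of Hausdorff dimension $1$, where $\|\cdot\|$ is the distance to $\mathbb{Z}$. The proof is a single induction of Peres--Schlag type. It needs no dyadic intervals and no Cantor subset, and it uses nothing about Hausdorff dimension beyond the definition.
\vskip+1.5cm

{\bf 1.\,\, Introduction.} The purpose of this note is a short proof of the following statement.

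\medskip
{\bf Theorem 1.}\,\,{\it Let $0<a\le b$, and let $t_n$ be real numbers such that
\begin{equation}
n^a\le t_n\le n^b \label{growth}
\end{equation}
for all large $n$. Then for some $c>0$ and $n_0$ the set
$$
B=\left\{\alpha\in[0,1]:\,\,\|\alpha t_n\|\ge\frac{1}{cn\log n}\,\,\text{ for all } n>n_0\right\}
$$
has Hausdorff dimension $1$.}
\medskip

Suppose that a positive sequence satisfies
\begin{equation}
\frac{t_{n+1}}{t_n}=1+\frac{\gamma}{n}+O\left(\frac{1}{n^{1+\varepsilon_1}}\right),\qquad \gamma>0,\quad\varepsilon_1>0. \label{ratio}
\end{equation}
Taking logarithms and summing gives $\log t_n=\gamma\log n+O(1)$, so (\ref{growth}) holds with $a=\gamma/2$, $b=2\gamma$. For a polynomial $f$ of degree $d\ge1$, the sequence $|f(n)|$ satisfies (\ref{growth}) with $a=d/2$, $b=2d$. Hence Theorem 1 has the following consequence.

\medskip
{\bf Corollary.}\,\,{\it If $t_n$ is a positive sequence satisfying (\ref{ratio}), or if $t_n=f(n)$ for a non-constant real polynomial $f$, then the set
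$$
\{\alpha\in\mathbb{R}:\,\,\liminf_{n\to\infty}\,n\log n\,\|\alpha t_n\|>0\}
$$
has Hausdorff dimension $1$.}
\medskip

This contains the main theorem of N. Moshchevitin \cite{M1}, which bounds the dimension from below by $\gamma/(\gamma+1)$ under condition (\ref{ratio}). For $t_n=n^2$ that theorem answered a question of W. Schmidt \cite{S}. Full dimension is also known. Y. Bugeaud and N. Moshchevitin \cite[Theorem 7 of the arXiv version]{BM} state Theorem 1 for $t_n\asymp n^\gamma$, as a further application of the method of their paper. So our contribution is the proof.

Both \cite{M1} and \cite{BM} build on the method of Y. Peres and W. Schlag \cite{PS}. They round the forbidden intervals to dyadic ones and estimate the measure of what survives. Then they select, level by level, intervals with many surviving descendants, and apply Eggleston's theorem or the mass distribution principle to the resulting Cantor set. In the general framework of D. Badziahin and S. Velani \cite{BV}, non-emptiness follows from a short count, but the dimension requires a separate and much longer argument. M. Rosenfeld and A. Shen \cite{RS} gave a simple proof, by a game on the dyadic tree, of the existence theorem of \cite{PS} for lacunary sequences.

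We keep the basic induction of \cite{PS}, in the form used in \cite[Lemma 2]{M2}: each block of conditions removes at most half of the remaining measure. The other steps are replaced by two observations.

First, rounding is unnecessary. The surviving set has only polynomially many components, and this already makes it almost independent of the conditions which come two blocks later (Lemma 1).

Second, the dimension needs no construction of its own. If $\dim B<1$, then $B$ has a cover so thin that its intervals can be deleted along with the forbidden ones. Some point of $B$ still survives, which is absurd. The idea of treating a cover as one more family of obstacles is close to the way sets of small dimension are avoided in the potential game; see \cite{BHNS}.

Sections 2--5 contain the whole proof and use none of the results just cited.

\bigskip
{\bf 2.\,\, Parameters.}

Fix an integer $q\ge(b+3)/a$; note that $q\ge2$. Fix an integer $N\ge5$ such that (\ref{growth}) holds for all $n>N$. Put
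$$
N_k=N^{q^k}\quad(k\ge0),\qquad n_0=N_1,\qquad c=24\log q,\qquad \delta_n=\frac{1}{cn\log n}.
$$
For every $k\ge2$ these choices give
\begin{equation}
\sum_{N_{k-1}<n\le N_k}\delta_n\le\frac1c\int_{N_{k-1}}^{N_k}\frac{dx}{x\log x}=\frac1{24} \label{sum}
\end{equation}
and
\begin{equation}
t_n\ge N_{k-2}^{qa}\ge N_{k-2}^{b+3}\qquad\text{for } n>N_{k-1}. \label{gap}
\end{equation}

\bigskip
{\bf 3.\,\, Sets.}

Let $\mu$ denote Lebesgue measure. For $n>N_1$ put
$$
E_n=\{\alpha\in\mathbb{R}:\,\,\|\alpha t_n\|<\delta_n\}.
$$
This set has period $1/t_n$. It consists of disjoint open intervals of length $2\delta_n/t_n$ centred at the multiples of $1/t_n$, and at most $t_n+2$ of them meet $[0,1]$.

Let $V_2,V_3,\dots$ be arbitrary sets such that
\begin{equation}
V_k\text{ is a union of at most }N_k\text{ open intervals},\qquad \mu(V_k)\le2^{-k}. \label{V}
\end{equation}
They will be chosen in Section 5. Put $B_0=B_1=[0,1]$ and
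$$
B_k=B_{k-1}\setminus\Bigl(V_k\,\cup\bigcup_{N_{k-1}<n\le N_k}E_n\Bigr),\qquad k\ge2.
$$
The sets $B_k$ are compact and nested, and their intersection is $B\setminus\bigcup_k V_k$. Write $m_k=\mu(B_k)$.

\bigskip
{\bf 4.\,\, Lemmata.}

\medskip
{\bf Lemma 1.}\,\,{\it If $k\ge2$ and $n>N_{k-1}$, then
$$
\mu(B_{k-2}\cap E_n)\le2\delta_n\left(m_{k-2}+\frac{1}{N_{k-2}}\right).
$$}

Proof. Deleting an open interval increases the number of components by at most one. So each $B_j$ is a union of at most
$$
1+\sum_{2\le i\le j}N_i+N_j(N_j^b+2)\le N_j(N_j^b+4)\le N_j^{b+2}
$$
disjoint segments, some of which may be points. Any segment $J$ can be covered by at most $t_n\mu(J)+1$ periods of $E_n$, whence
$$
\mu(J\cap E_n)\le2\delta_n\left(\mu(J)+\frac1{t_n}\right).
$$
Sum this over the at most $N_{k-2}^{b+2}$ components of $B_{k-2}$ and use (\ref{gap}). \qed

\medskip
{\bf Lemma 2.}\,\,{\it We have $m_k\ge m_{k-1}/2$ for all $k\ge1$. Consequently, sets $V_k$ satisfying (\ref{V}) cannot cover $B$.}
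\medskip

Proof. We have $m_0=m_1=1$. Let $k\ge2$, and assume the inequality for all smaller indices. Then
$$
m_{k-2}\le2m_{k-1},\qquad \frac1{N_{k-2}}\le2^{2-k}\le m_{k-1}.
$$
Thus $\mu(V_k)\le m_{k-1}/4$, and for $n>N_{k-1}$ Lemma 1 gives
$$
\mu(B_{k-1}\cap E_n)\le\mu(B_{k-2}\cap E_n)\le6\delta_n m_{k-1}.
$$
By (\ref{sum}) we obtain
$$
m_k\ge m_{k-1}\left(1-\frac14-\frac6{24}\right)=\frac{m_{k-1}}2,
$$
which completes the induction. In particular every $B_k$ is non-empty, and by compactness so is $B\setminus\bigcup_kV_k$. \qed

\bigskip
{\bf 5.\,\, Proof of Theorem 1.}

Suppose that $\dim B<s<1$. Since $N_k$ grows doubly exponentially,
$$
\varepsilon=\inf_{k\ge2}\,2^{-k}N_{k-1}^{1-s}>0.
$$
By the definition of Hausdorff dimension, $B$ can be covered by countably many open intervals $U$ with
$$
0<\mu(U)\le\frac1{N_1},\qquad \sum_U\mu(U)^s\le\varepsilon.
$$
For $k\ge2$ let $V_k$ be the union of those $U$ for which $1/N_k<\mu(U)\le1/N_{k-1}$. Their lengths add up to at most
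$$
N_{k-1}^{s-1}\sum_U\mu(U)^s\le2^{-k}.
$$
Each of them is longer than $1/N_k$, so there are fewer than $N_k$ of them. Thus the sets $V_k$ satisfy (\ref{V}) and cover $B$, contrary to Lemma 2. Hence $\dim B=1$. \qed

\begin{thebibliography}{9}

\bibitem{BHNS} D. Badziahin, S. Harrap, E. Nesharim, D. Simmons, {\it Schmidt games and Cantor winning sets}, arXiv:1804.06499.

\bibitem{BV} D. Badziahin, S. Velani, {\it Multiplicatively badly approximable numbers and generalised Cantor sets}, Adv. Math. 228 (2011), 2766--2796; arXiv:1007.1848.

\bibitem{BM} Y. Bugeaud, N. Moshchevitin, {\it Badly approximable numbers and Littlewood-type problems}, Math. Proc. Cambridge Philos. Soc. 150 (2011), 215--226; arXiv:0905.0830.

\bibitem{M1} N. G. Moshchevitin, {\it On small fractional parts of polynomials}, J. Number Theory 129 (2009), 349--357; arXiv:0711.1753.

\bibitem{M2} N. G. Moshchevitin, {\it Badly approximable numbers related to the Littlewood conjecture}, arXiv:0810.0777.

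\bibitem{PS} Y. Peres, W. Schlag, {\it Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. 42 (2010), 295--300; arXiv:0706.0223.

\bibitem{RS} M. Rosenfeld, A. Shen, {\it Local obstructions in sequences revisited}, arXiv:2503.20529.

\bibitem{S} W. M. Schmidt, {\it Small fractional parts of polynomials}, CBMS Regional Conference Series in Mathematics 32, Amer. Math. Soc., 1977.

\end{thebibliography}

\end{document}
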